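\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Ex}{Examples}[section]
\newtheorem{res}{Remarks}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Single-point blow-up for cooperative systems]{Single-point blow-up in reaction-diffusion systems:\\ sharp conditions and nonradial solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B44, 35B50, 35K40, 35K57}
\keywords{Reaction-diffusion systems, single-point blow-up, blow-up set, unequal diffusivities}

\begin{document}

\begin{abstract}
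We study the blow-up set of nonnegative solutions of
$$u_t-\delta\Delta u=v^p,\qquad v_t-\Delta v=u^q,$$
and of cooperative systems with the same growth, for any $\delta>0$. Mahmoudi, Souplet and Tayachi proved single-point blow-up for radially decreasing solutions when $p,q>1$ and the nonlinearities satisfy a differential superlinearity condition. We strengthen their theorem in three ways:

(i) the whole blow-up range $p,q>0$, $pq>1$ is covered;

(ii) superlinearity is replaced by a much weaker one-sided bound, which is automatic for nonlinearities $f(v)$, $g(u)$, and whose order is optimal;

(iii) radial symmetry is replaced by symmetry and monotonicity in each coordinate, in a strictly convex domain.

Without any symmetry, we show that blow-up never occurs on the boundary of such a domain. These results follow from a local one: a solution cannot blow up where it is strictly monotone in an open set of directions.
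\end{abstract}
\maketitle

\section{Introduction}
\subsection{Problem and main results}
Let $\Omega\subset\R^n$, $n\ge1$, be a smooth, bounded, strictly convex domain. We are concerned with the system
\begin{equation}\label{model}
u_t-\delta\Delta u=v^p,\qquad v_t-\Delta v=u^q,
\end{equation}
and, more generally, with
\begin{equation}\label{sys}
u_t-\delta\Delta u=F(u,v),\qquad v_t-\Delta v=G(u,v).
\end{equation}
Throughout the paper,
$$\delta>0,\qquad p,q>0,\qquad pq>1,\qquad \alpha=\frac{p+1}{pq-1},\qquad\beta=\frac{q+1}{pq-1}.$$
By a \emph{blowing-up solution in $\Omega$} we mean a nonnegative classical solution in $(0,T)\times\Omega$, with $T<\infty$, which is continuous on $(0,T)\times\overline\Omega$, vanishes on $\partial\Omega$, and is unbounded as $t\to T$. A point $x_0$ is a \emph{blow-up point} if $u+v$ is unbounded in every neighborhood of $(T,x_0)$. Our basic assumptions on the nonlinearities are:
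\begin{gather}
\begin{gathered}
F,G\in C([0,\infty)^2)\cap C^1((0,\infty)^2),\\
uF_u,\ vF_v,\ uG_u,\ vG_v\ \text{ are bounded on bounded sets},
\end{gathered}\label{reg}\\
F_v\ge0,\qquad G_u\ge0,\label{coop}\\
c_1v^p\le F\le c_2(v^p+u^{1+1/\alpha}+1),\qquad c_1u^q\le G\le c_2(u^q+v^{1+1/\beta}+1),\label{growth}
\end{gather}
with $c_1,c_2>0$. Note that \eqref{reg} allows \eqref{model} with $\min(p,q)<1$.

For scalar equations, single-point blow-up of radially decreasing solutions and compactness of the blow-up set in convex domains are classical; see Friedman and McLeod \cite{FM} and Chen and Matano \cite{CM}. For \eqref{model}, single-point blow-up was proved by Friedman and Giga \cite{FG} when $n=1$, $p=q$, $\delta=1$, and by Souplet \cite{S} for radially decreasing type~I solutions when $p,q>1$, $\delta=1$. Mahmoudi, Souplet and Tayachi \cite[Theorem~1.2]{MST} then obtained it for all radially nonincreasing solutions of \eqref{sys} in a ball and all $\delta>0$. They assume $p,q>1$, $F,G\in C^1$, \eqref{coop}, \eqref{growth}, and the following condition: for all $C_1,C_2>0$ there are $\mu_0,\kappa_1,\kappa_2>0$ with $\kappa_1\kappa_2<1$ such that
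\begin{equation}\label{old}
uF_u+\kappa_1vF_v\ge(1+\mu_0)F,\qquad vG_v+\kappa_2uG_u\ge(1+\mu_0)G
\end{equation}
for large $u,v$ with $C_1\le u^{q+1}/v^{p+1}\le C_2$. Radially decreasing solutions of exponential and of multi-component systems were later treated in \cite{ST} and \cite{M}. Ghoul, Nguyen and Zaag \cite{GNZ} constructed particular stable single-point blow-up solutions of \eqref{model} in $\R^n$, for $p,q>1$.

Our aim is to remove the restriction $p,q>1$, the superlinearity condition \eqref{old}, and radial symmetry. In place of the latter we use the condition
\begin{equation}\label{sym}
\begin{gathered}
\Omega,\ u,\ v\ \text{ are invariant under each reflection }x_k\mapsto-x_k,\\
x_k\partial_{x_k}u\le0,\qquad x_k\partial_{x_k}v\le0\qquad(1\le k\le n).
\end{gathered}
\end{equation}
This includes radially nonincreasing solutions in a ball, but also nonradial solutions in balls or ellipsoids.

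\begin{thm}\label{T1}
Let $p,q>0$, $pq>1$, $\delta>0$, and let $(u,v)$ be a blowing-up solution of \eqref{model} in $\Omega$.

{\rm(i)} If \eqref{sym} holds, then the origin is the only blow-up point.

{\rm(ii)} In all cases, the blow-up set is a compact subset of $\Omega$.
\end{thm}

The range of exponents is optimal: for $pq\le1$, comparison with the associated ODE system rules out blow-up. Theorem~\ref{T1} is a special case of our result for \eqref{sys}, in which \eqref{old} is replaced by the following condition.
\begin{equation}\label{H}
\left\{
\begin{aligned}
&\text{For all $C_2>C_1>0$ there are $\kappa_1,\kappa_2\ge0$ with $\kappa_1\kappa_2<1$ such that}\\
&\qquad\liminf\frac{uF_u+\kappa_1vF_v}{u^{1+2/\alpha}}\ge0,\qquad
\liminf\frac{vG_v+\kappa_2uG_u}{v^{1+2/\beta}}\ge0\\
&\text{as $u,v\to\infty$ with $C_1\le u^{q+1}/v^{p+1}\le C_2$.}
\end{aligned}\right.
\end{equation}
In this region $F$ is of order $u^{1+1/\alpha}$ and $G$ is of order $v^{1+1/\beta}$. So the left-hand sides of \eqref{old} may now be negative, and much larger in size than $F$ and $G$.

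\begin{thm}\label{T2}
Assume \eqref{reg}--\eqref{growth} and \eqref{H}. Then assertions {\rm(i)} and {\rm(ii)} of Theorem~\ref{T1} hold for every blowing-up solution of \eqref{sys} in $\Omega$.
\end{thm}

\begin{Ex}
(i) Condition \eqref{old} implies \eqref{H}, so Theorem~\ref{T2} contains \cite[Theorem~1.2]{MST}.

(ii) If $F_u,G_v\ge0$, then \eqref{H} holds with $\kappa_1=\kappa_2=0$. In particular, Theorem~\ref{T2} applies to $F=f(v)$, $G=g(u)$ for \emph{all} nondecreasing $C^1$ functions with $c_1v^p\le f(v)\le c_2(v^p+1)$ and $c_1u^q\le g(u)\le c_2(u^q+1)$. By contrast, \eqref{old} fails as soon as $f'$ has arbitrarily large zeros.

(iii) Theorem~\ref{T2} applies to $F=v^p+u^{1+1/\alpha}(2+\sin u^k)$, $G=u^q$ when $0<k<1/\alpha$, because $uF_u\ge-ku^{1+1/\alpha+k}$.
\end{Ex}

Theorem~\ref{T2} will be deduced from a local statement, which involves no symmetry, boundary condition or blow-up rate.

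\begin{thm}\label{T3}
Assume \eqref{reg}--\eqref{growth} and \eqref{H}. Let $\mathcal O\subset\R^n$ be open, $T<\infty$, and let $(u,v)$ be a positive classical solution of \eqref{sys} in $(0,T)\times\mathcal O$. Suppose that
\begin{equation}\label{cone}
\partial_\e u<0,\qquad\partial_\e v<0\qquad\text{in }(0,T)\times\mathcal O
\end{equation}
for all $\e$ in some nonempty open subset of the unit sphere. Then $\mathcal O$ contains no blow-up point.
\end{thm}

Our last result shows that, in \eqref{H}, the lower bound $0$ cannot be replaced by any negative number, nor the bound $1$ on $\kappa_1\kappa_2$ by any larger number. In particular \eqref{old} cannot simply be deleted. We write $B_R=\{|x|<R\}$.

\begin{thm}\label{T4}
Let $\Omega=B_R$. In each of the following cases, \eqref{reg}--\eqref{growth} hold and \eqref{sys} has a radially nonincreasing blowing-up solution whose blow-up set contains a ball.

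{\rm(i)} The numbers $p,q,\delta$ and $\lambda>0$ are arbitrary, $0<\eps\le\eps_0(p,q)$, and
$$F=u^{1+1/\alpha}\bigl(2+\sin(\lambda u^{1/\alpha})\bigr)+\eps(1+v)^p,\qquad G=(1+u)^q.$$
Here the two lower limits in \eqref{H} equal $-\lambda/\alpha$ and $0$.

{\rm(ii)} We have $p=q=2$ and $\delta=1$, the number $\kappa>1$ is arbitrary, and $F,G$ are suitable smooth functions satisfying the inequalities \eqref{old} with $\mu_0=1$, $\kappa_1=\kappa_2=\kappa$.
\end{thm}

\begin{res}
(i) Theorem~\ref{T3} also gives single-point blow-up for positive radial solutions of the Cauchy and Neumann problems with $u_\rho,v_\rho<0$ for $\rho=|x|>0$. Spatially homogeneous solutions show that the inequalities in \eqref{cone} have to be strict.

(ii) We prove Theorems~\ref{T2} and \ref{T3} for any number of components, under conditions (A1)--(A3) of Section~2. This covers $\partial_tu_i-d_i\Delta u_i=u_{i+1}^{p_i}$, $i\in\mathbb Z/m\mathbb Z$, for all $d_i,p_i>0$ with $p_1\cdots p_m>1$.

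(iii) We do not know whether $\kappa_1\kappa_2=1$ can be allowed in \eqref{H}.
\end{res}

\subsection{Outline of proof}
Following \cite{S,MST}, we argue by contradiction and show that an unwanted blow-up point forces both components to be of type~I size, from above and below, on an open set. In those papers this step relies on similarity variables and delayed smoothing, and uses $p,q>1$. We obtain it for all $pq>1$ from a pointwise integral inequality and an explicit barrier.

The contradiction is reached in \cite{FG,S,MST} through auxiliary functions of Friedman--McLeod type, such as $u_\rho+\eps c(\rho)u^\gamma$, and this is where \eqref{old} is needed. We compare the solution with its own translates instead. For small $h$ we prove that
$$u(t+\tau,x)\le u(t,x-h\e),\qquad \tau\text{ of order }h^2,$$
until $T-t$ is a small multiple of $h$. About $1/h$ iterations of this inequality contradict the type~I bounds. The idea of enlarging a cone of monotonicity by a variable translation comes from free boundary theory; see \cite{ACS}.

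To localize the comparison, $\tau$ must depend on $(t,x)$. This creates error terms containing $\Delta u$, $\nabla u_t$ and $u_{tt}$. They have no useful pointwise bound, since the derivatives of $F,G$ are not controlled from above. The main point is that, where the two translates touch, the gradient is at most of order $h$ times the source term. We may therefore truncate the gradient in the error terms. The truncated error is small in a negative H\"older norm, so a small corrector removes it, and \eqref{H} controls the effect of this corrector on the nonlinearity.

In Section~2 we prove Theorem~\ref{T3} assuming the type~I bounds, which are established in Section~3. Theorem~\ref{T2} is derived in Section~4 by moving planes, and Theorem~\ref{T4} is proved in Section~5. We use standard parabolic estimates and maximum principles freely; see \cite{QS}.

\section{Proof of Theorem~\ref{T3} assuming two-sided type I estimates}

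Write $U=(u_1,u_2)=(u,v)$, $(F_1,F_2)=(F,G)$, $(d_1,d_2)=(\delta,1)$, $(\alpha_1,\alpha_2)=(\alpha,\beta)$, and
$$L_i=\partial_t-d_i\Delta,\qquad N_i=u_i^{1/\alpha_i},\qquad N=\max_iN_i,\qquad s=T-t,\qquad\nu_i=s^{-\alpha_i-1}.$$
Indices are taken modulo $m=2$, and the system reads $L_iu_i=F_i(U)$. Besides the regularity \eqref{reg}, Sections 2--4 use only the following properties, and the value of $m$ plays no role.
\begin{itemize}
\item[(A1)] $\partial_jF_i\ge0$ for $j\ne i$.
\item[(A2)] $cN_{i+1}^{\alpha_i+1}\le F_i(U)\le C(1+N^{\alpha_i+1})$.
\item[(A3)] For each $\Lambda>1$ there are $a\in(0,\infty)^m$ and a neighborhood $\mathcal V$ of $a$ such that
$$\sum_j\xi_ju_j\partial_jF_i(U)\ge-o(N^2)\,u_i\quad\text{as }N\to\infty,$$
uniformly for $\xi\in\mathcal V$ and $N\le\Lambda\min_jN_j$.
\end{itemize}
Property (A2) follows from \eqref{growth}, since $p\beta=\alpha+1$ and $q\alpha=\beta+1$. Property (A3) follows from \eqref{H} and \eqref{coop}: take $a=(1,\kappa)$ with $\kappa>\kappa_1$ and $\kappa\kappa_2<1$, and note that $u^{q+1}/v^{p+1}$ is a power of $N_1/N_2$.

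Since $F_i(U)$ is $C^1$ in $(t,x)$, the functions $\partial_tu_i$ and $\nabla u_i$ belong to $W^{1,2;k}_{loc}$ for all finite $k$ and solve the linearized system. In particular $\nabla u_i$ is $C^1$, and $\partial_t^2u_i\in L^k_{loc}$.

The following proposition is proved in Section~3.

\begin{pro}\label{P1}
Under the assumptions of Theorem~\ref{T3}, suppose that $\mathcal O$ contains a blow-up point. Then there are $C_0>1$ and a closed ball in $\mathcal O$ on which
\begin{equation}\label{two}
C_0^{-1}\le sN_i\le C_0\qquad\text{for all $i$ and all $t$ close to $T$.}
\end{equation}
\end{pro}

For the rest of this section we assume that \eqref{two} holds on a ball, which we may take to be $\overline B_{5b}$, and we look for a contradiction. All times are close to $T$. By (A2),
\begin{equation}\label{size}
cs\nu_i\le u_i\le Cs\nu_i,\qquad c\nu_i\le F_i(U)\le C\nu_i\qquad\text{on }\overline B_{5b}.
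\end{equation}
Let $a,\mathcal V$ be given by (A3) with $\Lambda=2C_0^2$. Fix a direction $\e$ in the open set of \eqref{cone} and put $w_i=-\partial_\e u_i$. Since $\nabla u_i\cdot(\e+\xi)<0$ for all small $\xi\in\R^n$, we have
\begin{equation}\label{wgrad}
0<w_i\le|\nabla u_i|\le Cw_i.
\end{equation}
We set $Q_r(t,x)=\{(t',x'):|t'-t|\le r^2,\ |x'-x|\le r\}$. The index $i$ is omitted in computations that involve a single component.

\subsection{Gradient estimates}

\begin{lem}\label{L1}
Let $x\in\overline B_{4b}$, $0<r\le\sqrt s/2$, $|t'-t|\le r^2$ and $1<k<\infty$. Each component satisfies, with $\nu=\nu(t)$,
\begin{gather}
|\nabla u(t,x)|\le C\nu\sqrt s,\qquad\|u_t\|_{L^k(Q_{\sqrt s/2}(t,x))}\le C_k\nu,\label{r1}\\
|\nabla u(t',x)-\nabla u(t,x)|\le C\nu r,\label{r2}\\
|u(t',x)-u(t,x)|\le Cr\bigl(w(t,x)+\nu r\bigr).\label{r3}
\end{gather}
Moreover, there is $\eta\in(0,1)$ such that, for $x\in\overline B_{3b}$, $0<h\le\sqrt s/4$ and $0\le\tau\le\eta h^2$,
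\begin{equation}\label{gap}
u(t,x-h\e)-u(t+\tau,x)\ge ch|\nabla u(t+\tau,x)|-C\nu h^2.
\end{equation}
\end{lem}

\begin{proof}
Let $V(\theta,\xi)=s^{\alpha_i}u_i(t+s\theta,x+\sqrt s\,\xi)$. By \eqref{size}, $V$ and $LV$ are bounded by $C$ on $Q_{3/4}(0,0)$. Interior $L^k$ estimates give \eqref{r1}. After multiplying by a cut-off function, they also give $V=\Gamma*g$ on $Q_{1/2}(0,0)$, where $\Gamma$ is the fundamental solution of $L$ and $g$ is compactly supported with $|g|\le C$.

We have $\|\nabla^j\Gamma(\theta,\cdot)\|_1\le C\theta^{-j/2}$. Hence the first difference of $\nabla\Gamma$ in time with step at most $r^2$, and its second difference in space with step at most $r$, have $L^1(\R^{n+1})$ norms at most
$$C\int_0^\infty\min(\theta^{-1/2},r^2\theta^{-3/2})\,d\theta\le Cr.$$
Scaling back, we obtain \eqref{r2} and
$$w(t',x+\xi)+w(t',x-\xi)\le2w(t',x)+C\nu r,\qquad|\xi|\le r.$$
As $w>0$, we deduce from this, \eqref{r2} and \eqref{wgrad} that
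\begin{equation}\label{harnack}
\sup_{Q_r(t,x)}|\nabla u|\le C\bigl(w(t,x)+\nu r\bigr).
\end{equation}
Let $\varphi$ be a standard mollifier of radius $r$ centered at $x$. At times within $r^2$ of $t$,
$$\Bigl|u(\cdot,x)-\int u\varphi\Bigr|\le r\sup_{Q_r}|\nabla u|,\qquad\Bigl|\frac d{dt}\int u\varphi\Bigr|\le\frac Cr\sup_{Q_r}|\nabla u|+C\nu,$$
and \eqref{r3} follows. Finally, \eqref{harnack} at the points $(t,x-\theta\e)$, $0\le\theta\le h$, with $r=h$, yields
$$u(t,x-h\e)-u(t,x)\ge ch|\nabla u(t+\tau,x)|-C\nu h^2.$$
By \eqref{r3} at the point $(t+\tau,x)$,
$$|u(t+\tau,x)-u(t,x)|\le C\sqrt\eta\,h\bigl(|\nabla u(t+\tau,x)|+\nu h\bigr).$$
For small $\eta$ we get \eqref{gap}.
\end{proof}

\begin{lem}\label{L2}
For each $\eps>0$, we have $w_i\ge\exp(-\eps/s)$ on $\overline B_{3b}$ for all $i$ and all $t$ close enough to $T$.
\end{lem}

\begin{proof}
Let $\chi>0$ be a first Dirichlet eigenfunction of $B_{4b}$ and put $z_i=\exp(-\eps/(2s))\chi^2a_iu_i$. By \eqref{r1} and \eqref{size},
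$$4\chi|\nabla\chi\cdot\nabla u_i|\le2u_i|\nabla\chi|^2+Cs^{-1}\chi^2u_i.$$
Using also $\Delta\chi^2\ge2|\nabla\chi|^2-C\chi^2$ and (A3), we find
$$L_iz_i-\sum_j\partial_jF_i(U)z_j\le\Bigl(-\frac\eps{2s^2}+\frac Cs+o(s^{-2})\Bigr)z_i\le0$$
in $[t_1,T)\times B_{4b}$, for some $t_1<T$. The $w_i$ are positive and solve the linearized system, which is cooperative. The comparison principle gives $w_i\ge c_\eps z_i$ there, with $c_\eps>0$, and the lemma follows.
\end{proof}

\subsection{Comparison with space-time translates}

\begin{pro}\label{P2}
Let $\gamma>0$. There is $s_0>0$ with the following property. For all small $h>0$ and all $t$ with $\gamma h\le T-t\le s_0$, there is $\tau(t)\in[\eta h^2/4,\eta h^2]$ such that
$$u_i(t+\tau(t),x)\le u_i(t,x-h\e)\qquad\text{for all $i$ and }|x|\le b/2.$$
\end{pro}

\begin{proof}
We use four parameters, chosen in this order: $K$ large, $A$ large, $s_0$ small, $h$ small. The constants $c,C$ do not depend on them. Set
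$$\mathcal D_0=\{\gamma h\le s\le s_0,\ |x|\le2b\},\qquad\mathcal D=\{\gamma h/2\le s\le2s_0,\ |x|\le3b\}.$$

\smallskip
{\bf Step 1.} {\it The variable time shift.} On $\mathcal D$ define
$$\ell=As,\qquad\mu=1+h^{1/2}\ell^{-3/2},\qquad\sigma=K\bigl(2A^{-3/2}(h/s)^{1/2}-s\bigr),$$
so that $\sigma_t=K\mu$. Since $h/s\le2/\gamma$, by taking $A$ large and then $s_0$ small we ensure that
\begin{equation}\label{par}
h\le\ell,\qquad K\mu\ell\le1,\qquad A|\sigma|\le\tfrac12,\qquad A^5s\le1.
\end{equation}
In particular $\ell^2/s=A\ell\le A^{-3}$ and $(A\ell)^3\le\ell$. We may also assume that $Q_{2\ell(t)}(t,x)\subset\mathcal D$ for $(t,x)\in\mathcal D_0$. Put
$$y=\frac{|x|^2}{b^2}-1+A\sigma,\qquad S=\sigma+\frac{y_+^4}{A\ell},\qquad\tau=\frac\eta2h^2\exp(-S),\qquad W=\tau\Bigl(1+\frac{y_+^3}\ell\Bigr).$$
Then $0<\tau\le\eta h^2$. For $|x|\le b/2$ we have $y<0$, so $\tau$ depends only on $t$ there and $\tau\ge\eta h^2/4$. For $|x|=2b$ we have $y\ge2$, hence
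\begin{equation}\label{edge}
\sqrt\tau\le h\exp\bigl(-8/(A^2s)\bigr),\qquad|x|=2b.
\end{equation}
Write $[g]_k=\sum_{1\le j+j'\le k}\ell^{2j+j'}|\partial_t^j\nabla^{j'}g|$. We claim that, on $\mathcal D$,
\begin{gather}
[\tau]_3\le C\ell W\le C\tau,\qquad[W]_2\le CW,\qquad W\le h^{3/2},\qquad|\tau_t|\le\tfrac12,\label{tau}\\
P_i:=-L_i\tau\ge\tfrac12K\mu W.\label{slack}
\end{gather}
Indeed, \eqref{par} gives $[\sigma]_3\le C\ell$, $[y]_3\le CA\ell$, and $[g]_3\le CA\ell g$ for $g=\ell,\ \ell^{-1},\ \mu$. The function $X=\ell+y_+^3$ is bounded by $C$, and Young's inequality yields
$$[S]_3+[X]_2\le C\bigl(\ell+y_+^3+(A\ell)^3\bigr)\le CX.$$
Since $\ell W=\tau X$, the first two assertions of \eqref{tau} follow. Next, $z^3\exp(-z^4)\le1$ for $z\ge0$. Therefore $W\le h^2(1+A^{3/4}\ell^{-1/4})\le h^{3/2}$ for small $h$, because $\ell\ge h$. Thus $|\tau_t|\le CW/\ell\le Ch^{1/2}$, which completes \eqref{tau}. Finally,
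\begin{gather*}
-\tau_t=\tau\bigl(K\mu+4K\mu y_+^3/\ell+y_+^4/\ell^2\bigr)\ge K\mu W+\tau y_+^4/\ell^2,\\
|\Delta\tau|\le\tau\bigl(|\Delta S|+|\nabla S|^2\bigr)\le\frac{C\tau}A\Bigl(\frac{y_+^2}\ell+\frac{y_+^4}{\ell^2}\Bigr)\le\frac{C\tau}A\Bigl(1+\frac{y_+^4}{\ell^2}\Bigr).
\end{gather*}
As $K\mu W\ge\tau$, we obtain \eqref{slack} for large $A$.

\smallskip
{\bf Step 2.} {\it The truncated error.} For any function $g$, let $\wt g(t,x)=g(t+\tau(t,x),x)$. Then
\begin{equation}\label{chain}
\partial_t\wt g=(1+\tau_t)\wt{g_t},\qquad\nabla\wt g=\wt{\nabla g}+\wt{g_t}\nabla\tau.
\end{equation}
Fix a component, and write $F$ for the function $F_i(U)$. Using \eqref{chain} and $u_t=F+d\Delta u$, we compute
$$L\wt u=(1-P)\wt F-dP\,\wt{\Delta u}-2d\,\nabla\tau\cdot\wt{\nabla u_t}-d|\nabla\tau|^2\wt{u_{tt}}.$$
By \eqref{gap}, we can fix $C_*$, independent of the four parameters, such that
\begin{equation}\label{contact}
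u(t,x-h\e)-\wt u(t,x)\le\nu h^2\quad\Longrightarrow\quad|\wt{\nabla u}|<C_*h\wt\nu\ \text{ at }(t,x).
\end{equation}
Let $\omega(t,x)$ be the projection of $\nabla u(t,x)$ onto the closed ball of center $0$ and radius $C_*h\nu(t)$. It is locally Lipschitz. Define
$$\mathcal R=dP\,\wt{\dv\omega}+2d\,\nabla\tau\cdot\wt{\omega_t}+d|\nabla\tau|^2\wt{u_{tt}}.$$
Then $\mathcal R\in L^k(\mathcal D)$ for all finite $k$, and
\begin{equation}\label{eqt}
L\wt u=(1-P)\wt F-\mathcal R\qquad\text{a.e. in the open set }\{|\wt{\nabla u}|<C_*h\wt\nu\}.
\end{equation}

Let $(t,x)\in\mathcal D_0$ and $0<r\le\ell(t)$. Call $\zeta\in C^1(\R^{n+1})$ \emph{adapted} if it is supported in $Q_r=Q_r(t,x)$ and $|\zeta|+r|\nabla\zeta|+r^2|\zeta_t|\le C$. Write $\langle g,\zeta\rangle=r^{-n-2}\iint g\zeta$. We claim that, for adapted $\zeta$,
\begin{equation}\label{weak}
|\langle\mathcal R,\zeta\rangle|\le C\nu Wh^{1/2}r^{-3/2}.
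\end{equation}
Here and in the rest of this step, $\nu,W,\ell$ are evaluated at $(t,x)$. By \eqref{par} and \eqref{tau}, they vary only by bounded factors on $Q_r$. By \eqref{tau} again, an adapted function stays adapted, with a larger $C$, when it is multiplied by $(1+\tau_t)^{-1}$, by $\ell P/W$, or by a component of $\nabla\tau/W$.

At each fixed point of space, the oscillation in time of $\wt{\nabla u}$ in $Q_r$ is at most $C\nu r$, by \eqref{r2} and $|\tau_t|\le1/2$. The oscillation of $C_*h\wt\nu$ is at most $C\nu hr^2/s\le C\nu r$. Since $|\wt\omega|\le C\nu h$, the oscillation of $\wt\omega$ is at most $C\nu\min(r,h)$. We use \eqref{chain}, subtract the value at the central time, and integrate by parts in time. This gives
\begin{equation}\label{w1}
|\langle\wt{\omega_t},\zeta\rangle|\le C\nu r^{-2}\min(r,h),\qquad|\langle\wt{\nabla u_t},\zeta\rangle|\le C\nu r^{-1}.
\end{equation}
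Hence the second term of $\mathcal R$ satisfies \eqref{weak}.

Next, $\wt{\dv\omega}=\dv\wt\omega-\nabla\tau\cdot\wt{\omega_t}$. An integration by parts in space and \eqref{w1} give
$$|\langle\wt{\dv\omega},\zeta\rangle|\le C\nu(h+W)/r\le C\nu h/r.$$
So the first term of $\mathcal R$ contributes at most $C\nu Wh/(\ell r)$, which suffices since $h,r\le\ell$.

For the last term, \eqref{r1} with $k=6(n+2)$ and H\"older's inequality show that the mean of $|\wt{u_t}|$ on $Q_r$ is at most $C\nu r^{-1/6}$. By \eqref{chain}, we have the two expressions
$$\wt{u_{tt}}\nabla\tau=\frac{\nabla\tau}{1+\tau_t}\,\partial_t(\wt{u_t})=\nabla(\wt{u_t})-\wt{\nabla u_t}.$$
Integrating by parts in each of them and using \eqref{w1}, we get
$$|\langle\wt{u_{tt}}\nabla\tau,\zeta\rangle|\le C\nu r^{-1/6}\min(Wr^{-2},r^{-1})\le C\nu W^{1/3}r^{-3/2}\le C\nu h^{1/2}r^{-3/2}.$$
The remaining factor $\nabla\tau$ contributes $CW$. This proves \eqref{weak}.

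\smallskip
{\bf Step 3.} {\it The corrector.} We construct a continuous function $\psi$ on $\mathcal D_0$ such that
\begin{equation}\label{psi}
|\psi|\le C\nu\mu W\ell^2,\qquad|L\psi-\mathcal R|\le C\nu\mu W,
\end{equation}
where $L\psi$ is taken in the sense of distributions. We decompose the heat kernel as in the usual proof of Schauder estimates. Let $\chi$ be smooth, supported in $Q_1(0,0)$ and equal to $1$ near the origin, and put $\Gamma_r(t,x)=\Gamma(t,x)\chi(t/r^2,x/r)$. Then $L\Gamma_r$ is the Dirac mass plus a smooth function $E_r$. By scaling, $r^{n+1}\partial_r\Gamma_r$ and $r^{n+2}E_r$ are adapted at scale $r$, after reflection and translation. Thus \eqref{weak} gives, on $\mathcal D_0$ and for $r\le\ell$,
$$|\partial_r\Gamma_r*\mathcal R|\le C\nu Wh^{1/2}r^{-1/2},\qquad|E_r*\mathcal R|\le C\nu Wh^{1/2}r^{-3/2}.$$
Set $\psi(t,x)=(\Gamma_r*\mathcal R)(t,x)$ with $r=\ell(t)$. Since $\mathcal R\in L^k$ for large $k$, the function $\psi$ is continuous, and $\Gamma_r*\mathcal R\to0$ as $r\to0$. Integration in $r$ gives $|\psi|\le C\nu W(h\ell)^{1/2}$. Moreover,
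$$L\psi-\mathcal R=\bigl(E_r*\mathcal R-A\,\partial_r\Gamma_r*\mathcal R\bigr)\big|_{r=\ell(t)}.$$
Since $A\ell\le1$ and $h^{1/2}\ell^{-3/2}\le\mu$, both bounds in \eqref{psi} follow.

\smallskip
{\bf Step 4.} {\it The subsolution.} We restore the indices. The correctors have no sign, so we add a larger term pointing in the direction provided by (A3):
$$\vartheta=K^{1/2}\mu W\ell^2/s,\qquad\Psi_i=\vartheta a_iu_i+\psi_i,\qquad\underline u_i=\wt u_i+\Psi_i.$$
By \eqref{size}, \eqref{psi}, \eqref{par} and \eqref{tau}, for large $K$ we have
\begin{equation}\label{Psi}
\Psi_i=\vartheta u_i\bigl(a_i+O(K^{-1/2})\bigr),\qquad0<\Psi_i\le CK^{-1/2}\nu_i\ell W\le\nu_i\tau.
\end{equation}
Since $[\vartheta]_2\le C\vartheta$ and $\ell^2\le s$, estimates \eqref{size} and \eqref{r1} give
$$|L_i(\vartheta u_i)|\le C\vartheta u_i/\ell^2\le CK^{1/2}\nu_i\mu W.$$
We combine this with \eqref{eqt}, \eqref{psi}, \eqref{slack} and the lower bound $F_i(\wt U)\ge c\nu_i$. We obtain
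\begin{equation}\label{sub}
L_i\underline u_i\le F_i(\wt U)-(cK-CK^{1/2})\nu_i\mu W\qquad\text{in }\{|\wt{\nabla u_i}|<C_*h\wt\nu_i\}.
\end{equation}

Next, by \eqref{r1} and \eqref{r3},
\begin{equation}\label{close}
|\wt u_i-u_i|+\Psi_i\le C\nu_i\sqrt{s\tau}\le Ch^{1/2}u_i.
\end{equation}
Let $U'$ lie on the segment from $\wt U$ to $\underline U=\wt U+\Psi$. For $K$ large and $h$ small, \eqref{Psi} and \eqref{close} show that $\Psi_j=\vartheta\xi_ju_j'$ with $\xi\in\mathcal V$. They also show that $U'$ lies in the region of (A3), with $N(U')$ of order $1/s$. Hence, if $s_0$ is small enough in terms of $A$,
$$\sum_j\partial_jF_i(U')\Psi_j\ge-\frac{\vartheta u_i}{A^2s^2}\ge-CK^{1/2}\nu_i\mu W.$$
Integrating along the segment, we get $F_i(\wt U)\le F_i(\underline U)+CK^{1/2}\nu_i\mu W$. For large $K$, \eqref{sub} therefore implies
\begin{equation}\label{sub2}
L_i\underline u_i\le F_i(\underline U)-\nu_i\mu W\qquad\text{in }\{|\wt{\nabla u_i}|<C_*h\wt\nu_i\}.
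\end{equation}

\smallskip
{\bf Step 5.} {\it Comparison.} The function $\overline U(t,x)=U(t,x-h\e)$ solves the system. We claim that $\underline u_i<\overline u_i$ on $\mathcal D_0$ for all $i$. As $\Psi_i>0$, this will prove the proposition.

By Lemma~\ref{L2}, for small $s_0$ we have $\overline u_i-u_i\ge h\exp(-1/(A^2s))$ on $\mathcal D_0$. On $|x|=2b$, \eqref{close} and \eqref{edge} give $\underline u_i-u_i\le C\nu_ih\exp(-8/(A^2s))$. So the claim holds there if $s_0$ is small, independently of $h$. On $s=s_0$, the local boundedness of $\partial_tu_i$ and \eqref{Psi} give $\underline u_i-u_i\le C(s_0)h^2$. So the claim holds there for small $h$.

If the claim fails, there are a first time $t_1>T-s_0$, a point $x_1\in B_{2b}$ and an index $i$ such that $\underline u_i=\overline u_i$ at $(t_1,x_1)$. At this point $\underline u_j\le\overline u_j$ for all $j$, hence $F_i(\underline U)\le F_i(\overline U)$ by (A1). Also $\overline u_i-\wt u_i=\Psi_i\le\nu_ih^2$ there. By \eqref{contact}, inequality \eqref{sub2} is thus valid near $(t_1,x_1)$. By continuity, $L_i(\overline u_i-\underline u_i)$ is bounded below by a positive constant, in the sense of distributions, in a small backward cylinder with top center $(t_1,x_1)$. Since $\overline u_i-\underline u_i$ is continuous and nonnegative on this cylinder, the maximum principle shows that it is positive at $(t_1,x_1)$. This is a contradiction.
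\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
If $\mathcal O$ contains a blow-up point, then Proposition~\ref{P1} places us in the above setting. Apply Proposition~\ref{P2} with $\gamma=\eta b/(32C_0^2)$. For small $h$, define
$$t_0=T-\eta bh/16,\qquad t_{j+1}=t_j+\tau(t_j),$$
up to the first index $J$ such that $T-t_J<\gamma h$. We have $t_J<T$, since $\eta h^2<\gamma h$. For $j<J$ we have $j\eta h^2/4\le\eta bh/16$, hence $(j+1)h\le b/2$. Therefore
$$u_1(t_{j+1},(j+1)h\e)\le u_1(t_j,jh\e),\qquad0\le j<J.$$
By \eqref{two}, it follows that
$$\frac1{C_0\gamma h}\le N_1(t_J,Jh\e)\le N_1(t_0,0)\le\frac{16C_0}{\eta bh}=\frac1{2C_0\gamma h},$$
which is absurd.
\end{proof}

\section{Upper and lower type I estimates}

In this section we prove Proposition~\ref{P1}. Property (A3) is not used. Let $x_0$ be a blow-up point, with $B(x_0,3R_0)\subset\mathcal O$. Let $\mathcal C$ be the open cone generated by the directions in \eqref{cone}. Then
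\begin{equation}\label{mon}
u_i(t,x')\le u_i(t,x)\qquad\text{if }x,x'\in B(x_0,3R_0)\text{ and }x'-x\in\mathcal C.
\end{equation}

\smallskip
{\bf Step 1.} {\it Upper estimate.} Let $|x-x_0|\le R_0$. Apply the Dirichlet heat semigroup of $B(x,R_0)$ to the indicator function of $x-\mathcal C$, and evaluate at $x$. The result does not depend on $x$. It is a positive continuous function of time, with a positive limit at time $0$. Hence the variation of constants formula, \eqref{mon} and (A2) give
$$u_i(t+\theta,x)\ge c\,u_i(t,x)+c\int_t^{t+\theta}N_{i+1}^{\alpha_i+1}(t',x)\,dt',\qquad0<t<t+\theta<T.$$
Consequently,
\begin{equation}\label{cycle}
N_i(t+\theta,x)\ge cN_i(t,x),\qquad N_i(t+\theta,x)\ge c\bigl(\theta N_{i+1}(t,x)\bigr)^{1/\alpha_i}N_{i+1}(t,x).
\end{equation}
So there is $M>0$ such that $N(t+\theta,x)\ge2N(t,x)$ whenever $\theta=M/(2N(t,x))<T-t$. If $T-t>M/N(t,x)$, iteration makes $N(\cdot,x)$ unbounded on $[t,t+M/N(t,x)]$, which is impossible. Thus
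\begin{equation}\label{up}
N\le M/s\qquad\text{on }(0,T)\times\overline B(x_0,R_0).
\end{equation}

\smallskip
{\bf Step 2.} {\it Nondegeneracy.} The following property is in the spirit of \cite{GK} and \cite[Proposition~4.1]{MST}. Given $r_0\in(0,R_0]$, there is $\eta_0>0$ such that
\begin{equation}\label{nondeg}
\max_{\overline B(x_0,r_0)}N(t,\cdot)\ge\eta_0/s\qquad\text{for all $t$ close to $T$.}
\end{equation}
Suppose that this inequality fails at time $t_0=T-s_0$. With a constant $\Lambda>0$ to be chosen, set
$$D=r_0^2-|x-x_0|^2-\Lambda(\sqrt{s_0}-\sqrt s),\qquad E=\frac M{D^2},\qquad g=\frac{\eta_0}{s_0}\Bigl(2-\frac s{s_0}\Bigr),\qquad Y=g+E.$$
We work on the set $\mathcal Q=\{t_0\le t<T,\ D\ge\sqrt s\}$. There,
$$g_t\ge\frac{g^2}{4\eta_0},\qquad E_t=\frac{M\Lambda}{\sqrt s\,D^3}\ge\frac\Lambda ME^2,\qquad|\Delta E|+\frac{|\nabla E|^2}E\le CE^2,$$
with $C$ independent of $\Lambda,\eta_0,s_0$. Hence
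$$L_i(Y^{\alpha_i})\ge\alpha_iY^{\alpha_i-1}\Bigl[\frac{g^2}{4\eta_0}+\Bigl(\frac\Lambda M-C\Bigr)E^2\Bigr].$$
If $s_0\le\eta_0$, then $Y\ge1$, and (A2) gives $F_i(U)\le CY^{\alpha_i+1}$ wherever $N\le Y$. We fix $\eta_0$ small and $\Lambda$ large, so that $L_i(Y^{\alpha_i})>F_i(U)$ at all such points.

We have $N<Y$ for $t=t_0$ by assumption, and on $\{D=\sqrt s\}$ by \eqref{up}. Considering a first contact point of some $u_i$ with $Y^{\alpha_i}$, we conclude that $N<Y$ on $\mathcal Q$. If also $(\Lambda+1)\sqrt{s_0}\le r_0^2/2$, then $D\ge r_0^2/4+\sqrt s$ on $B(x_0,r_0/2)$. So $N$ is bounded there up to time $T$. This contradicts the choice of $x_0$ and proves \eqref{nondeg}.

\smallskip
{\bf Step 3.} {\it Lower estimate.} Take a closed ball $\mathcal B\subset(x_0-\mathcal C)\cap B(x_0,R_0)$. For small $r_0$, we have $\overline B(x_0,r_0)\subset x+\mathcal C$ for all $x\in\mathcal B$. By \eqref{mon} and \eqref{nondeg}, $N\ge\eta_0/s$ on $\mathcal B$ for $t$ close to $T$.

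Given $x\in\mathcal B$ and $t$ close to $T$, there is thus an index $j$ with $N_j(t-s,x)\ge\eta_0/(2s)$. We pass from time $t-s$ to time $t$ in $m$ steps of length $s/m$. By \eqref{cycle}, a lower bound of the form $c/s$ survives each step, whether we keep the index or lower it by one. Therefore $N_i(t,x)\ge c/s$ for every $i$. Together with \eqref{up}, this proves Proposition~\ref{P1}. \qed

\section{Proof of Theorems~\ref{T1} and \ref{T2}}

We verify \eqref{cone} by the moving plane method \cite{GNN}, as was done in \cite{FM} for scalar equations. Let $U$ be a blowing-up solution in $\Omega$. By (A2), the strong maximum principle and Hopf's lemma, there is $t_0\in(0,T)$ such that
\begin{equation}\label{hopf}
u_i(t,x)\ge c(t_1)\dist(x,\partial\Omega),\qquad t_0\le t\le t_1<T.
\end{equation}
By parabolic regularity, $\phi_i=u_i(t_0,\cdot)\in C^1(\overline\Omega)$. We extend $\phi_i$ by zero outside $\Omega$; derivatives on $\partial\Omega$ are taken from inside. Let $\pi_{\e,\lambda}$ be the reflection in the hyperplane $\{x\cdot\e=\lambda\}$.

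\begin{lem}\label{L3}
Let $x_0\in\overline\Omega$, $|\e_0|=1$ and $\lambda_0=x_0\cdot\e_0$. Assume that, for all $i$ and all $x\in\overline\Omega$,
\begin{equation}\label{plane}
\phi_i(x)<\phi_i(\pi_{\e_0,\lambda_0}x)\ \text{ if }x\cdot\e_0>\lambda_0,\qquad\partial_{\e_0}\phi_i(x)<0\ \text{ if }x\cdot\e_0=\lambda_0.
\end{equation}
Then $x_0$ is not a blow-up point.
\end{lem}

\begin{proof}
We first claim that, for all $(\e,\lambda)$ close to $(\e_0,\lambda_0)$,
\begin{equation}\label{refl}
\phi_i<\phi_i\circ\pi_{\e,\lambda}\qquad\text{in }\Sigma=\Omega\cap\{x\cdot\e>\lambda\}.
\end{equation}
Otherwise this fails at points $x_k\to x\in\overline\Omega$, for parameters $(\e_k,\lambda_k)\to(\e_0,\lambda_0)$. The first part of \eqref{plane} forces $x\cdot\e_0=\lambda_0$. By the second part, $\partial_{\e_k}\phi_i<0$ in $\Omega$ near $x$, for large $k$. So $\phi_i$ increases strictly along the short segment from $x_k$ to its reflection, and this segment cannot reach $\partial\Omega$, where $\phi_i=0$. This contradiction proves \eqref{refl}. In particular $\pi_{\e,\lambda}\Sigma\subset\Omega$.

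The functions $z_i=u_i-u_i\circ\pi_{\e,\lambda}$ are nonpositive on the parabolic boundary of $(t_0,t_1)\times\Sigma$. They solve $L_iz_i=\sum_jc_{ij}z_j$ with $c_{ij}\ge0$ for $j\ne i$. By \eqref{reg} and \eqref{hopf}, $|c_{ij}|\le C/\dist(x,\partial\Sigma)$. Testing with $z_i^+$ and using Hardy's inequality in the convex set $\Sigma$, we get
$$\frac12\frac d{dt}\sum_i\|z_i^+\|_2^2\le-\sum_id_i\|\nabla z_i^+\|_2^2+C\sum_{i,j}\|\nabla z_i^+\|_2\|z_j^+\|_2\le C\sum_i\|z_i^+\|_2^2.$$
Hence $z_i\le0$, and so $\partial_\e u_i\le0$ on $\Omega\cap\{x\cdot\e=\lambda\}$ for $t_0\le t<T$.

It follows that $\partial_\e u_i\le0$ in $[t_0,T)\times\mathcal O$ for all $\e$ near $\e_0$, where $\mathcal O=\Omega\cap B(x_0,r)$ with $r$ small. The inequality is strict at $t=t_0$. Since $L_i(\partial_\e u_i)\le\partial_iF_i(U)\,\partial_\e u_i$ by (A1), it stays strict, by the strong maximum principle. By Theorem~\ref{T3}, $\mathcal O$ contains no blow-up point. This settles the case $x_0\in\Omega$.

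If $x_0\in\partial\Omega$, then $\e_0$ points strictly outward, so $x_0-\theta\e_0\in\mathcal O$ for some $\theta>0$. We conclude because $u_i(t,x)\le u_i(t,x-\theta\e_0)$ for $x\in\Omega$ near $x_0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and \ref{T2}]
It suffices to prove Theorem~\ref{T2}.

(i) Let $x_0\in\overline\Omega\setminus\{0\}$. We may assume that its first coordinate $\lambda_0$ is positive, and we take $\e_0=(1,0,\dots,0)$. In $\Omega\cap\{x_1>0\}$, the function $\partial_{x_1}u_i$ is nonpositive and does not vanish identically at any time $t\ge t_0$. By the strong maximum principle it is negative there, for $t\ge t_0$, after increasing $t_0$. At boundary points with $x_1>0$, the outer normal has positive first component, by symmetry and strict convexity. So $\partial_{x_1}\phi_i<0$ there too, by \eqref{hopf}. Finally, $x_1>\lambda_0$ implies $|2\lambda_0-x_1|<x_1$. Thus \eqref{plane} holds, and $x_0$ is not a blow-up point.

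(ii) Let $x_0\in\partial\Omega$, with outer normal $\e_0$. By strict convexity, $x_0$ is the only point of $\overline\Omega$ with $x\cdot\e_0\ge\lambda_0$, so \eqref{plane} follows from \eqref{hopf}. The blow-up set is closed and does not meet $\partial\Omega$, hence it is compact in $\Omega$.
\end{proof}

\section{Proof of Theorem~\ref{T4}}

The mechanism is known in homogenization theory; see Cesaroni, Dirr and Novaga \cite{CDN}. A rapidly oscillating source acts through its harmonic mean where the solution is flat, and through its arithmetic mean where the solution has a slope. For $2+\sin$ these means are $\sqrt3$ and $2$. This lets nearby points keep pace with the maximum.

Put $f(u)=u^{1+1/\alpha}(2+\sin(\lambda u^{1/\alpha}))$. In case (i), the assertions on \eqref{reg}--\eqref{growth} and \eqref{H} are immediate. In Steps 1 and 2 we also allow $\eps=0$, for use in case (ii).

\smallskip
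{\bf Step 1.} {\it An oscillating barrier.} Let $b\in(0,R/4)$ be small. For $0<\theta<b^4$ and $0\le\rho\le2b$, define
$$Z=\frac\theta\alpha\Bigl(1.8+\frac\rho{20b}\Bigr)+(\rho-b)_+^4,\qquad\Xi=\frac\lambda Z,\qquad H=\frac{Z^{-\alpha-1}}{\delta\,\Xi_\rho^2}=\frac{Z^{3-\alpha}}{\delta\lambda^2Z_\rho^2},$$
and $V(\theta,\rho)=Z^{-\alpha}+H\sin\Xi$. With constants independent of $b$ and $\theta$, we have
$$Z\le Cb^4,\qquad Z/Z_\rho\le Cb,\qquad Z_\rho^2/Z+Z_{\rho\rho}\le Cb^2,\qquad Z_{\rho\rho\rho}\le Cb.$$
In particular $H\Xi\le Cb^2Z^{-\alpha}$ and $|H_\theta|/H+|\Xi_\theta|/\Xi\le C/Z$. It follows that
\begin{equation}\label{V1}
V=Z^{-\alpha}\bigl(1+O(b^2/\Xi)\bigr),\qquad0<-V_\theta\le Z^{-\alpha-1}\bigl(1.9+O(b)\bigr).
\end{equation}
Hence $\lambda V^{1/\alpha}=\Xi+O(b^2)$ and $f(V)=Z^{-\alpha-1}(2+\sin\Xi+O(b))$.

Now fix $c_*>0$ and suppose that $\rho\ge c_*\sqrt\theta$. Then $Z_\rho/\rho\le Cb$, so $\Delta Z^{-\alpha}=O(b)Z^{-\alpha-1}$. Since $|\Xi_\rho|=\lambda Z_\rho/Z^2$, the bounds above also give
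$$\frac{Z_\rho}Z+\frac{Z_{\rho\rho}}{Z_\rho}+\frac1\rho\le Cb|\Xi_\rho|,\qquad\frac{Z_{\rho\rho\rho}}{Z_\rho}\le Cb\,\Xi_\rho^2.$$
Thus $|H_\rho|/H+|\Xi_{\rho\rho}/\Xi_\rho|\le Cb|\Xi_\rho|$ and $|H_{\rho\rho}|/H\le Cb\,\Xi_\rho^2$. Consequently
$$\Delta(H\sin\Xi)=H\Xi_\rho^2\bigl(-\sin\Xi+O(b)\bigr).$$
The oscillating terms cancel, and we obtain
\begin{equation}\label{V2}
\delta\Delta V+f(V)=Z^{-\alpha-1}\bigl(2+O(b)\bigr),\qquad\rho\ge c_*\sqrt\theta.
\end{equation}

\smallskip
{\bf Step 2.} {\it Proof of {\rm(i)}.} Let $(u,v)$ be the maximal solution with constant initial data $(M_0,0)$, where $M_0$ is large, depending on $b$. It is radially nonincreasing. Since $F\ge u^{1+1/\alpha}$, the eigenfunction method shows that $T<\infty$ and that $T\to0$ as $M_0\to\infty$. By comparison with the heat equation, we may thus assume that $u\ge M_0/2$ on $[0,T)\times B_{R/2}$. Set
$$M(t)=\max_{0\le t'\le t}u(t',0),\qquad\theta(t)=\int_{M(t)}^\infty\frac{d\xi}{f(\xi)}.$$
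We have $v\le\int_0^t(1+M)^q\,dt'$, so $M(t)\to\infty$ as $t\to T$. The mean value of $1/(2+\sin)$ is $1/\sqrt3$. The substitution $z=\xi^{1/\alpha}$ therefore gives $\theta\sim\alpha M^{-1/\alpha}/\sqrt3$ as $M\to\infty$. For $b$ small and $M_0$ large, we get $\theta(t)<b^4$ and, by \eqref{V1},
\begin{equation}\label{V3}
V(\theta(t),\rho)\le0.97^\alpha M(t)\ \text{ for }\rho\le2b,\qquad V(\theta(t),\rho)\ge2^{-\alpha}M(t)\ \text{ for }\rho\le b.
\end{equation}

We claim that $u(t,\rho)>V(\theta(t),\rho)$ on $[0,T)\times[0,2b]$. By \eqref{V3}, this implies that $u\to\infty$ uniformly on $B_b$, which proves (i). The inequality holds at $t=0$ by \eqref{V3}. It holds at $\rho=2b$, where $V\le2b^{-4\alpha}<M_0/2$. Suppose that it first fails at $(t_1,\rho_1)$.

We begin by estimating $v$ on $[0,t_1]$. Let $Y(t)=\int u\varphi\,dx$, where $0\le\varphi\in C_c^\infty(B_b)$ and $\int\varphi=1$. By \eqref{V3}, $2^{-\alpha}M\le Y\le M$. For large $M_0$ it follows that
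$$Y'\ge Y^{1+1/\alpha}-\delta\|\Delta\varphi\|_1M\ge\tfrac12Y^{1+1/\alpha}.$$
As $q-1/\alpha=\beta/\alpha>0$, we deduce that
$$v\le C\int_0^tY^{q-1-1/\alpha}Y'\,dt'\le CM^{\beta/\alpha},\qquad(1+v)^p\le C_1M^{1+1/\alpha}\le C_1f(M),$$
where $C_1$ depends only on $p,q$. We take $\eps_0=0.01/C_1$. For a.e.\ $t$ with $M'(t)>0$ we have $M=u(t,0)$ and $M'=u_t(t,0)$. Since $\Delta u(t,0)\le0$, it follows that
\begin{equation}\label{clock}
0\le-\theta'=M'/f(M)\le1.01\qquad\text{a.e. in }(0,t_1).
\end{equation}

Next, up to time $t_1$ we have $u\le M(t_1)$ and $0\le F\le4M(t_1)^{1+1/\alpha}$, and $u(0,\cdot)$ is constant. The interior gradient estimate at scale $M(t_1)^{-1/(2\alpha)}$ gives $|u_\rho(t,\cdot)|\le CM(t_1)^{1+1/(2\alpha)}$ on $B_{R/2}$, for $t\le t_1$. We distinguish two cases.

If $u(t_1,0)=M(t_1)$, this estimate and \eqref{V3} show that $\rho_1\ge c_*\sqrt{\theta(t_1)}$, with $c_*>0$ independent of $b$ and $M_0$.

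If $u(t_1,0)<M(t_1)$, let $t_2<t_1$ be the last time at which $u(t_2,0)=M(t_1)=:M_1$. We show that the same bound on $\rho_1$ holds, after decreasing $c_*$. Put $r=c_*\sqrt{\theta(t_1)}$ and $k=0.97^\alpha<1$, and fix $k'\in(k,1)$. Suppose that $\rho_1<r$, with $c_*$ small. By the gradient estimate, $u(t_1,0)<k'M_1$. Let $r'=c'M_1^{-1/(2\alpha)}$, let $\varphi'$ be a standard mollifier of radius $r'$ centered at $0$, and put $Y_1=\int u\varphi'\,dx$. For small $c'$, the gradient estimate gives
$$|Y_1(t)-u(t,0)|\le Cc'M_1,\qquad t\le t_1.$$
This alone does not prevent $u(\cdot,0)$ from decreasing, so we treat this case by the following observation, which removes it altogether. \emph{We may run the whole of Step~2 with $M(t)$ replaced by $u(t,0)$ in the definition of $\theta$.} To see this, put $m(t)=u(t,0)\ge M_0/2$ and $\theta(t)=\int_{m(t)}^\infty d\xi/f(\xi)$, and let $(t_1,\rho_1)$ now denote the first contact point for this choice of $\theta$. Then:
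\begin{itemize}
\item \eqref{V3} holds with $m$ in place of $M$, and there is no contact at $t=0$ or at $\rho=2b$;
\item on $[0,t_1]$ we have $2^{-\alpha}m\le Y\le m$ and $Y'\ge\frac12Y^{1+1/\alpha}$, as above. So $Y$ is increasing, and $m(t)\le M(t)\le2^\alpha Y(t)\le2^\alpha m(t)$;
\item hence $(1+v)^p\le C_1f(m)$, after increasing $C_1(p,q)$ and decreasing $\eps_0=0.01/C_1$ accordingly. As in \eqref{clock}, $-\theta'=m'/f(m)\le1.01$ on $(0,t_1]$;
\item the gradient estimate gives $|u_\rho(t_1,\cdot)|\le Cm(t_1)^{1+1/(2\alpha)}$. Since $u(t_1,\rho_1)\le0.97^\alpha u(t_1,0)$, we get $\rho_1\ge c_*\sqrt{\theta(t_1)}$, with $c_*$ independent of $b$ and $M_0$.
\end{itemize}
From now on we use this definition of $\theta$, which is a $C^1$ function of $t>0$. At $(t_1,\rho_1)$ we have $u_t\le V_\theta\theta'$ and $\Delta u\ge\Delta V$. By \eqref{V1} and \eqref{V2},
$$Z^{-\alpha-1}\bigl(2+O(b)\bigr)\le\delta\Delta u+f(u)\le u_t\le1.01\,Z^{-\alpha-1}\bigl(1.9+O(b)\bigr).$$
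This is a contradiction for small $b$. So there is no contact, and on $[0,T)\times B_b$ we have $u\ge2^{-\alpha}m(t)\ge4^{-\alpha}M(t)\to\infty$. This proves (i).

\smallskip
{\bf Step 3.} {\it Proof of {\rm(ii)}.} Let $\Phi$ be smooth and nondecreasing, with $\Phi(z)=z$ on $[-1,1]$, $|\Phi|\le3/2$, and $\Phi'=0$ outside $[-2,2]$. Put $\Lambda=2/(\kappa-1)$ and
$$F(u,v)=v^2\bigl[2+\Phi\bigl(\sin u+\Lambda(v-u)\bigr)\bigr],\qquad G(u,v)=F(v,u).$$
Then \eqref{reg}--\eqref{growth} hold with $p=q=2$, and
$$uF_u+\kappa vF_v=2\kappa F+v^2\,\Phi'\cdot\bigl(u\cos u+2u+\kappa\Lambda(v-u)\bigr).$$
Where $\Phi'\ne0$ we have $\Lambda|v-u|\le3$. So $uF_u+\kappa vF_v\ge2F$ for $u\ge3\kappa$, and the inequality for $G$ follows by symmetry. Finally, $F(u,u)=G(u,u)=u^2(2+\sin u)$. Let $u$ be given by Step~2 with $\alpha=\lambda=\delta=1$ and $\eps=0$. Then $(u,u)$ is the required solution. \qed

\end{document}
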